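\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Tset{\mathbb{T}}
\def\Zset{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\M{\mathscr{M}}
\def\T{\mathscr{T}}
\def\id{\mathrm{id}}
\def\epsilon{\varepsilon}

\begin{document}

\title[Nonintegrability without chaos]%
{Nonintegrability without chaos in time-periodic perturbations
of single-degree-of-freedom Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

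\keywords{Nonintegrability; chaos; first integral; commutative vector field;
resonance; exponentially small splitting; Melnikov's method}

\begin{abstract}
We prove that every real-analytic, time-periodic Hamiltonian perturbation of size $\epsilon$
of a single-degree-of-freedom system with twist
can be freed from all chaos by a real-analytic correction of size $e^{-c/\sqrt{\epsilon}}$,
measured on a complex domain independent of $\epsilon$.
The corrected system is $C^\infty$-integrable and has zero topological entropy.
It can also be chosen to have no nontrivial analytic first integral or commutative vector field
near any torus of a family which fills the phase space up to measure $O(\sqrt{\epsilon})$.
For Newton's equation with a potential periodic in space and time,
the correction is again a potential and the result holds on the whole phase space.
The power of $\epsilon$ in the exponent is optimal.
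We further construct families, analytic in $\epsilon$,
which meet the nonintegrability criterion given by the subharmonic Melnikov functions
and are chaotic for no value of $\epsilon$.
The proofs glue exactly integrable models of the resonances
by solving a nonlinear Riemann--Hilbert problem.
The forced Duffing oscillator and a parametrically forced pendulum serve as examples.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Tset=\Rset/2\pi\Zset$, and let $(I,\theta)$ be action-angle variables
on an annulus of periodic orbits of a single-degree-of-freedom Hamiltonian system.
Its time-periodic Hamiltonian perturbations are the systems
\begin{equation}\label{sys}
\dot I=-\partial_\theta H,\quad \dot\theta=\partial_IH,\quad \dot t=1,
\qquad (I,\theta,t)\in\Rset\times\Tset^2,
\end{equation}
with
\begin{equation}\label{ham}
H=h(I)+\epsilon f(I,\theta,t),\qquad 0<\epsilon\ll1.
\end{equation}
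We take $h$ and $f$ real-analytic, with $h''\ne0$.
For $\epsilon=0$ there are a first integral $I$ and a commutative vector field $\partial_\theta$,
so the system is integrable in the sense of Bogoyavlenskij \cite{B98}.
We ask whether the loss of analytic integrability for $\epsilon>0$ forces chaotic motion,
and how far \eqref{ham} is from the analytic systems which have none.

The study of this loss goes back to Poincar\'e \cite{P92}; see also \cite{K96}.
Motonaga and Yagasaki \cite{MY21} found that a single integral
along an unperturbed periodic or homoclinic orbit
obstructs the persistence both of the orbit and of a first integral.
They gave parallel results for commutative vector fields
and related their integrals to the Melnikov functions.
In \cite{MY23} they deduced that there is no analytic integrability,
with analytic dependence on $\epsilon$,
when the subharmonic Melnikov functions are nonconstant on a key set of resonances,
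i.e., on a set of uniqueness for analytic functions.
A criterion based on differential Galois theory is in \cite{Y22}.

Chaos is known to imply nonintegrability.
A transverse homoclinic orbit excludes analytic first integrals \cite{M73},
and analytically integrable geodesic flows have recently been shown
to have zero entropy in every dimension \cite{CJ26,LLZ26}.
In the opposite direction there are genericity theorems \cite{BFLS26,Z73}
and computations of the exponentially small splitting of separatrices
in particular equations, such as \cite{T97}.
Analytic systems which are smoothly but not analytically integrable do exist.
The examples known to us rely on degeneracy, on Liouville frequencies
or on the topology of the configuration space \cite{BT00,GZ05,K96}; see also \cite{FF19}.
In the twist case one expects two resonances to split each other's separatrices,
unless there is an algebraic reason to the contrary, as for the maps of Suris \cite{S89}.
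For $H=\frac12I^2+V(\theta,t)$ this expectation is supported by rigidity theorems.
If $V$ is a trigonometric polynomial and there is a first integral polynomial in $I$,
then the force is a traveling wave \cite{K89}.
If there are no conjugate points, then the force vanishes \cite{BP95}.

In this paper we show that analytic systems without chaos are nevertheless abundant.
\emph{Every} Hamiltonian \eqref{ham} lies within $e^{-c/\sqrt\epsilon}$, on a fixed complex domain,
of an analytic Hamiltonian which is $C^\infty$-integrable
and whose orbits are all periodic, quasiperiodic or asymptotic to periodic ones
(Theorem~\ref{thm:main}).
We can arrange at the same time that the new system is analytically nonintegrable
near most of its invariant tori.
If $f$ is a potential and $h=\frac12I^2$, then the correction is a potential too
(Corollary~\ref{cor:pot}).
Thus analytic nonintegrability does not imply chaos, even for Newton's equation,
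and no condition which is insensitive to terms of order $O(\epsilon^\infty)$
can imply chaos in \eqref{ham}.
We also obtain families without chaos which are analytic in $\epsilon$
and have nonconstant Melnikov functions on a key set (Theorem~\ref{thm:family}).

Near one resonance of low order,
exponentially accurate integrable approximation is the theorem of Neishtadt \cite{N84}.
For the accuracy above, all resonances of order up to a multiple of $1/\sqrt\epsilon$
must be retained.
In the smooth class their normal forms could be patched with cutoff functions.
The difficulty is to make them exact normal forms of one analytic Hamiltonian.
Our preliminary normal forms follow Arnold \cite{A63}, Neishtadt \cite{N84} and P\"oschel \cite{P93}.
The use of complex action domains with holes,
and the comparison of normal forms on annuli around the holes,
are as in Krikorian \cite{Kr22}.
We then deform the normal forms until they match exactly on the annuli,
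and embed the resulting abstract system in the original phase space.
The embedding rests on a symplectic version of the splitting lemma of Forstneri\v c \cite{F03}.
Building an analytic system abstractly and identifying its phase space afterwards
is also the strategy of Berger \cite{Be24}.
The use of Liouville's theorem to obtain potentials is borrowed
from the Riemann--Hilbert method for dispersionless equations \cite{MS08,TT95}.

The paper is arranged as follows.
Section~\ref{sec:main} contains the assumptions and the main theorem.
In Section~\ref{sec:models} we introduce the integrable models and solve the matching problem,
and in Section~\ref{sec:glue} we glue the models.
The main theorem is proved in Section~\ref{sec:proof}.
Section~\ref{sec:mel} draws consequences for the Melnikov methods,
and Section~\ref{sec:ex} gives two examples.
An averaging lemma is proved in Appendix~\ref{app}.

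\section{Main Results}\label{sec:main}

Let $\Tset_s=\{\theta\in\Cset/2\pi\Zset\mid|\operatorname{Im}\theta|<s\}$.
We treat two settings together.
In the first, $\cI$ is a compact interval and $U_\rho$ is its $\rho$-neighborhood in $\Cset$.
In the second, $\cI=\Rset$ and $U_\rho=\Cset$ for every $\rho$.
A map is called \emph{real} if it commutes with complex conjugation.
For some $\rho,s>0$ and $M\ge1$ we assume:
\begin{itemize}
\item[(A1)]
$h$ is real and holomorphic on $U_\rho$, with $\operatorname{Re}h''\ge1/M$ and $|h''|\le M$;
\item[(A2)]
$f$ is real and holomorphic on $U_\rho\times\Tset_s^2$, with $|f|\le1$.
\end{itemize}
Any analytic $h$ with $h''\ne0$ on a compact interval satisfies (A1) for small $\rho$,
after reversing time if necessary.
In the second setting, $h$ is quadratic and $f$ is independent of $I$, by Liouville's theorem.
We denote the vector field of \eqref{sys} by $X$.

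\begin{dfn}\label{dfn:reg}
The system \eqref{sys} is \emph{regular} on an invariant open set $\M\subset\Rset\times\Tset^2$ if
\begin{itemize}
\item[(R1)]
every orbit in $\M$ is periodic or quasiperiodic,
or tends to a periodic orbit in each time direction;
\item[(R2)]
there is a $C^\infty$ first integral $F$ on $\M$ with $dF\ne0$ on a dense open set.
\end{itemize}
It is \emph{analytically nonintegrable near} an invariant torus $\T$
if, on every connected neighborhood of $\T$, all analytic first integrals are constant
and all analytic vector fields commuting with $X$ are constant multiples of $X$.
\end{dfn}

Under (R1) every ergodic measure has zero entropy.
Hence every compact invariant set has zero topological entropy,
and there is no transverse homoclinic orbit.
Under (R2) the field $\partial_IF\,\partial_\theta-\partial_\theta F\,\partial_I$ commutes with $X$
and is independent of it where $dF\neq0$.
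So a regular system is $C^\infty$-integrable in the Bogoyavlenskij sense.

\begin{thm}\label{thm:main}
Assume (A1) and (A2).
There are $c,C_0,\epsilon_0>0$, independent of $f$, with the following property.
Let $0<\epsilon<\epsilon_0$, and let $\cC$ be any closed subset, possibly empty, of
\[
\cD_\epsilon=\Bigl\{\nu\in h'(\cI)\Bigm|
|\nu-l/q|\ge C_0\sqrt\epsilon\,(q+|l|)^{-3}\text{ for all integers $l$ and $q\ge1$}\Bigr\}.
\]
Then there is a real holomorphic Hamiltonian $\tilde H$ on $U_{\rho/2}\times\Tset_{s/2}^2$ such that:
\begin{enumerate}
\item[(i)]
$|\tilde H-h-\epsilon f|\le e^{-c/\sqrt\epsilon}$ on $U_{\rho/2}\times\Tset_{s/2}^2$.
\item[(ii)]
Its system is regular on an invariant open set containing $\cI\times\Tset^2$.
If $\cC$ has measure zero, then $dF\ne0$ almost everywhere.
\item[(iii)]
For each $\nu\in\cC$ there is an analytic invariant torus,
carrying a linear flow of frequencies $(\nu,1)$,
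near which the system is analytically nonintegrable.
If $\cC=\cD_\epsilon$, these tori fill $\cI\times\Tset^2$ up to measure $O(\sqrt\epsilon)$.
\end{enumerate}
\end{thm}

In the second setting $\tilde H-h$ is bounded and entire in $I$, so it does not depend on $I$.
This gives the following.

\begin{cor}\label{cor:pot}
Let $V$ be real, holomorphic and bounded on $\Tset_s^2$.
For all small $\epsilon>0$ there is a real holomorphic $\tilde V$
with $|\tilde V-V|\le e^{-c/\sqrt\epsilon}$ on $\Tset_{s/2}^2$ such that
\[
\ddot\theta=-\epsilon\,\partial_\theta\tilde V(\theta,t)
\]
is regular on all of $\Rset\times\Tset^2$,
and is analytically nonintegrable near each torus of a family
whose complement has measure $O(\sqrt\epsilon)$.
\end{cor}

\begin{rmk}\
\begin{enumerate}
\item[(i)]
The time-$2\pi$ maps in Corollary~\ref{cor:pot} are analytic exact twist maps of the cylinder
with zero entropy and no nonconstant analytic invariant.
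\item[(ii)]
The bound in Theorem~\ref{thm:main}(i) is sharp up to the value of $c$;
see Section~\ref{sec:pend}.
\item[(iii)]
The Hamiltonian $\tilde H$ is constructed for each $\epsilon$ separately,
and we claim no regularity in $\epsilon$ for it.
The function $f$ may itself depend on $\epsilon$.
\end{enumerate}
\end{rmk}

From now on $C$ and $c$ denote various positive constants depending only on $h,\cI,\rho,s$.
The constructions of Sections~\ref{sec:models} and \ref{sec:glue} do not require real data,
but they give real results for real data.
They also preserve holomorphic dependence on parameters.

\section{Integrable Models of Resonances}\label{sec:models}

\subsection{Canonical maps}

A \emph{canonical map} is a holomorphic map $\Phi(I,\theta,t)=(I',\theta',t)$,
with $\theta'-\theta$ single-valued,
together with a single-valued holomorphic function $S$ on its domain such that
\begin{equation}\label{can}
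dS=(I'-I)\,d\theta'-(\theta'-\theta)\,dI+\tau\,dt
\end{equation}
for some function $\tau$.
Such a map has Jacobian one.
It carries the system with Hamiltonian $\Phi^*H:=H\circ\Phi+\tau$ to that with Hamiltonian $H$.
In the variables $(I,\theta',t)$, $S$ is the usual generating function:
\[
I'=I+\partial_{\theta'}S,\qquad\theta=\theta'+\partial_IS,\qquad\tau=\partial_tS.
\]
If $\Phi_2$ sends $(I,\theta)$ to $(I',\theta')$ and $\Phi_1$ sends $(I',\theta')$ to $(I'',\theta'')$,
then $\Phi_1\circ\Phi_2$ is canonical with
\begin{equation}\label{comp}
S=S_1\circ\Phi_2+S_2+(I'-I)(\theta''-\theta'),
\end{equation}
and $(\Phi_1\circ\Phi_2)^*=\Phi_2^*\Phi_1^*$.
Equalities and distances between canonical maps always refer to the triples $(I',\theta',S)$.
We write $|\Phi|=|I'-I|+|\theta'-\theta|+|S|$.
For a function $\chi$, let $\phi_\chi$ be the time-one map
of $\partial_\theta\chi\,\partial_I-\partial_I\chi\,\partial_\theta$, with $t$ frozen.
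It is canonical, with $S=\chi+O(\sup|\partial_I\chi|\sup|\partial_\theta\chi|)$.

We shall often use the following fact.
\begin{itemize}
\item[(L)]
A holomorphic function bounded by $\delta$ on the $d$-neighborhood of a set
is Lipschitz on that set with constant $O(\delta/d)$.
It extends from that set to the whole space with bound $\delta$ and Lipschitz constant $O(\delta/d)$.
\end{itemize}
For the first statement use Cauchy's estimate for close pairs of points
and the bound $2\delta$ for distant ones.
For the second, extend the real and imaginary parts and retract onto the disc of radius $\delta$.
Extensions of real maps are made real by symmetrization.

\subsection{Pendula}\label{sec:pendula}

Fix a rational number $\omega=l/q$ in lowest terms with $q\ge1$,
a center $p\in\Cset$, a radius $0<r\le1$ and a number $\kappa\ne0$.
Put $\zeta=(I-p)/r$, and let $A(x,y)$ be the annulus of radii $x<y$ about the origin.
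Let $\eta>0$ be a sufficiently small constant.
In this subsection the constants implied by $O(\cdot)$ do not depend on $\eta$.

\begin{dfn}
A \emph{pendulum} at $\omega$ of strength $\eta_\omega<\eta^2$
is a holomorphic function $E=E^0(\zeta)+E^1(\zeta,\theta,t)$
on $\{|\zeta|<21\}\times\Tset^2_{0.9s}$
which depends on the angles only through $q\theta-lt$ and satisfies
\[
E^0(0)=(E^0)'(0)=0,\qquad|E^0-\zeta^2|<\eta^2,\qquad|E^1|\le\eta_\omega.
\]
\end{dfn}

In the variables $(I,\theta-\omega t)$, the system with Hamiltonian $\omega I+\kappa E$
is autonomous, and $E$ is a first integral.
For $w\in A(\frac12,20)$ the equation $E=w^2$ has a solution
$\zeta=P(w,\theta,t)=w+O(\eta^2)$.
We have $P=P^0+O(\eta_\omega)$,
where $P^0$, the inverse of $\sqrt{E^0}$, is holomorphic on the whole disc $|w|<20$.
The mean of $P$ over $\Tset^2$ is the \emph{action} $\cA(w)$.
So $G^*=(\cA^{-1})^2$ is the energy as a function of the action.

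We need deformations of $E$ whose effect on the action is explicit.
Let $\cB$ be the ball of holomorphic functions $G$ on $A(3,17)$ with $\sup|G-\zeta^2|<\eta$.
For $G\in\cB$ define $Y=w+O(\eta)$ on $A(4,16)$ by $G(Y(w))=w^2$.
Comparing the values at $w$ and $-w$, we can write uniquely
\begin{equation}\label{ab}
Y(w)=a(w^2)+b(w^2)\cA(w),\qquad a=O(\eta),\quad b=1+O(\eta).
\end{equation}
Let $a_+,b_+$ be the parts of nonnegative degree in the Laurent series of $a,b$,
and let $a_-,b_-$ be the remaining parts.
Define $E[G]$ for $|\zeta|<15$ by
\begin{equation}\label{EG}
E[G]\bigl(a_+(E)+b_+(E)\zeta,\theta,t\bigr)=E(\zeta,\theta,t).
\end{equation}
Thus $E[G]$ is $E$ composed with a change of $\zeta$ close to the identity,
and it still depends on the angles only through $q\theta-lt$.
Its level sets and its action are given by
\[
P_+=a_+(w^2)+b_+(w^2)P,\qquad Y_+=a_+(w^2)+b_+(w^2)\cA,\qquad w\in A(1,16).
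\]
Put $\cP(G)=(Y_+^{-1})^2$, which is holomorphic on $A(2,15)$.

Let $T[G]$ be the canonical map on $A(4,14)\times\Tset^2_{0.85s}$
whose generating function has mean zero
and satisfies $\partial_\theta S=r(P_+-Y_+)$ at $w=Y_+^{-1}(\zeta)$.
Then $S=O(r\eta_\omega)$ and $\partial_tS=-\omega\partial_\theta S$.
Hence $E[G]\circ T[G]=\cP(G)$ and
\begin{equation}\label{aa}
T[G]^*\bigl(\omega I+\kappa E[G]\bigr)=\omega I+\kappa\,\cP(G).
\end{equation}

The objects $E[G]$, $T[G]$ and $\cP(G)$ are bounded and holomorphic in $G\in\cB$.
So they are Lipschitz on the concentric ball of half the radius.
For $G=G^*$ we have $a=0$ and $b=1$.
Therefore $E[G^*]=E$ and $\cP(G^*)=G^*$, and $T[G^*]$ is defined over $A(1,19)$.

\subsection{Matching}

Consider now a finite set $\cR$ of rational numbers,
with data $p_\omega,r_\omega,\kappa_\omega,E_\omega$ for each $\omega\in\cR$.
We suppose that
\begin{equation}\label{disj}
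\text{the discs $|\zeta_\omega|<21$ are pairwise disjoint},\qquad
\sum_{\omega\in\cR}\eta_\omega<\eta^2.
\end{equation}
We want the right-hand sides of \eqref{aa} to be, up to constants,
restrictions of one function of $I$.
The next lemma turns an approximate solution of this problem into an exact one.

\begin{lem}\label{lem:match}
Let $Q\ge2$ bound $\#\cR$ and all $|\kappa_\omega|^{\pm1}$.
Suppose that $|G_\omega-\zeta^2|<\eta/4$ on $A(3,17)$
and $|\cP_\omega(G_\omega)-G_\omega|\le\delta$ on $A(3,15)$,
with $Q^3\delta$ sufficiently small.
Then there are a function $v(I)$, holomorphic outside the discs $|\zeta_\omega|\le3$,
and constants $\ell'_\omega$, all bounded by $CQ^2\delta$, such that
\[
\tilde G_\omega=G_\omega+(v-\ell'_\omega)/\kappa_\omega
\quad\text{satisfies}\quad\cP_\omega(\tilde G_\omega)=\tilde G_\omega
\qquad(\omega\in\cR).
\]
\end{lem}

\begin{proof}
Write $[\,\cdot\,]_{<0}$, $[\,\cdot\,]_0$ and $[\,\cdot\,]_{\le0}$
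for the parts of a Laurent series of the indicated degrees.
On a fixed annulus these are bounded operators for the supremum norm.
For $G\in\cB$, the function $Y_+$ differs by $O(\eta_\omega)$ from $a_+(w^2)+b_+(w^2)P^0$.
The latter is holomorphic and equal to $w+O(\eta)$ on the whole disc $|w|<16$.
Inverting and squaring, we get
\[
[\cP_\omega(G)]_{<0}=O(\eta_\omega),\qquad[\cP_\omega(G)]_0=O(\eta^2).
\]
By Cauchy's estimate, these two maps have Lipschitz constants $O(\eta_\omega/\eta)$ and $O(\eta)$
on the ball of half the radius.

We look for bounded holomorphic functions $v_\omega$ on $|\zeta_\omega|>3$ vanishing at infinity,
and for constants $y_\omega$.
We give $x=(v_\omega,y_\omega)_{\omega}$ the norm
$\|x\|=\sum\sup|v_\omega|+\max|y_\omega|$.
Put
\[
\tilde G_\omega=G_\omega+\frac1{\kappa_\omega}
\Bigl(v_\omega+y_\omega+\sum_{\omega'\ne\omega}\bigl(v_{\omega'}-v_{\omega'}(p_\omega)\bigr)\Bigr),
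\]
so that $|\tilde G_\omega-G_\omega|\le2\|x\|/|\kappa_\omega|$.
Consider the equations
\begin{equation}\label{fix}
v_\omega+y_\omega=\kappa_\omega\bigl[\cP_\omega(\tilde G_\omega)-G_\omega\bigr]_{\le0}.
\end{equation}
On the ball $\|x\|\le\eta/(8Q)$ the right-hand side has Lipschitz constant
$O(\sum\eta_\omega/\eta+\eta)=O(\eta)$.
At $x=0$ it has norm $O(Q^2\delta)$.
So \eqref{fix} has a solution with $\|x\|=O(Q^2\delta)$.
We set $v=\sum v_\omega$, and $\tilde G_\omega$ has the stated form.

It remains to prove that $\cP_\omega(\tilde G_\omega)=\tilde G_\omega$.
Drop the index, and let $Y,Y_+,a_\pm,b_\pm$ be associated with $\tilde G$.
Equation~\eqref{fix} says that $[\tilde G-\cP(\tilde G)]_{\le0}=0$.
So $\tilde G-\cP(\tilde G)=\zeta\varphi(\zeta)$ with $\varphi$ holomorphic on $|\zeta|<15$.
Since $\tilde G(Y)=w^2=\cP(\tilde G)(Y_+)$, we have on the circle $|w|=10$
\[
\varphi(Y)=\frac{\cP(\tilde G)(Y_+)-\cP(\tilde G)(Y)}{Y}
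=-(2+O(\eta))\bigl(a_-(w^2)+b_-(w^2)\cA\bigr).
\]
The function $m=a_-(w^2)+w\,b_-(w^2)$ contains only negative powers of $w$,
and its two terms are orthogonal on the circle.
As $\cA=w+O(\eta)$, we get in the $L^2$ norm of the circle
\begin{equation}\label{l2}
\|\varphi\circ Y+2m\|_2=O(\eta)\|m\|_2.
\end{equation}

On the other hand, $(Y(w')-Y(w))/(w'-w)=1+O(\eta)$ on $A(5,15)^2$ by (L).
Its logarithmic derivative
\[
\frac{Y'(w')}{Y(w')-Y(w)}-\frac1{w'-w}
\]
is therefore holomorphic and $O(\eta)$ on $A(9,11)^2$.
For $10<|w|<11$ the point $Y(w)$ lies outside the image of the circle, so that
\[
\oint_{|w'|=10}\frac{\varphi(Y(w'))\,Y'(w')}{Y(w')-Y(w)}\,dw'=0.
\]
With the kernel $1/(w'-w)$ instead, the integral would be $-2\pi i[\varphi\circ Y]_{<0}(w)$.
Hence $\|[\varphi\circ Y]_{<0}\|_2=O(\eta)\|\varphi\circ Y\|_2$.
Together with \eqref{l2} this gives $\|m\|_2=O(\eta)\|m\|_2$, so $m=0$.
Thus $a_-=b_-=0$ and $Y=Y_+$, as required.
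\end{proof}

The constant $\eta$ is fixed from now on.

\section{Gluing}\label{sec:glue}

\subsection{A splitting lemma}

In the original coordinates the position of a resonance varies with the angles,
by much more than its width if its order is high.
So we let the discs move.
For $\omega\in\cR$ let $z_\omega:\Tset^2_{0.6s}\to\Cset$ be Lipschitz functions
such that, for each $(\theta,t)$, the discs $|I-z_\omega(\theta,t)|<12r_\omega$ are pairwise disjoint.
For $0\le u\le1$ put $x_u=0.6-0.1u$, and define subsets of $\Cset\times\Tset^2_{x_us}$ by
\begin{align*}
W_\omega^u&=\{|I-z_\omega|<(12-u)r_\omega\},\\
W_\infty^u&=\{|I-z_\omega|>(6+u)r_\omega\text{ for all }\omega\in\cR\}.
\end{align*}
They cover $\Cset\times\Tset^2_{x_us}$ and shrink as $u$ grows.

Let $Q\ge2$ bound $\#\cR$, $1/r_\omega$, $|z_\omega|$ and the Lipschitz constants of the $z_\omega$.
Let $0<\sigma\le1-u$.
In this section $x\lesssim y$ means $x\le(Q/\sigma)^Cy$.
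We call $\delta$ \emph{small} if $\delta\le(\sigma/Q)^C$ for a sufficiently large $C$.
The set $W^u$ contains the $c\sigma Q^{-2}$-neighborhood of the corresponding set $W^{u+\sigma}$,
so Cauchy's estimates cost only factors of this kind.

\begin{lem}\label{lem:split}
Let $\gamma_\omega$ be canonical maps on $W_\omega^u\cap W_\infty^u$
with $|\gamma_\omega|\le\delta$, and let $\delta$ be small.
Then there are canonical maps $\alpha_\omega$ on $W_\omega^{u+\sigma}$
and $\alpha_\infty$ on $W_\infty^{u+\sigma}$ such that
$\gamma_\omega\circ\alpha_\infty=\alpha_\omega$ on the overlaps, and
\[
|\alpha_\omega|\lesssim\delta,\qquad|\alpha_\infty|\lesssim\frac{\delta}{1+|I|}.
\]
\end{lem}

\begin{proof}
Let $S_\omega$ be the function attached to $\gamma_\omega$.
For fixed $(\theta,t)$ split its Laurent series in $I-z_\omega$ as $S_\omega^++S_\omega^-$,
where $S^-_\omega$ is the part of negative degree.
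Both parts are $O(\delta)$.
They are holomorphic in all variables,
because the contours of their Cauchy integrals can be kept fixed when $(\theta,t)$ varies slightly.
Put
\[
\chi_\infty=-\sum_{\omega}S_\omega^-,\qquad
\chi_\omega=S_\omega^+-\sum_{\omega'\ne\omega}S^-_{\omega'}.
\]
These functions are holomorphic on $W_\infty^u$ and $W_\omega^u$, respectively.
They satisfy $\chi_\omega-\chi_\infty=S_\omega$, $|\chi_\omega|\lesssim\delta$
and, by the Schwarz lemma, $|\chi_\infty|\lesssim\delta/(1+|I|)$.

Let $\gamma_\omega^+=\phi_{\chi_\omega}^{-1}\circ\gamma_\omega\circ\phi_{\chi_\infty}$.
By \eqref{comp}, its function $S$ differs from $-\chi_\omega+S_\omega+\chi_\infty=0$
by a term $\lesssim\delta^2$ on the overlap with parameter $u+\sigma/2$.
By \eqref{can}, its displacement $(I'-I,\theta'-\theta)$
equals $(\partial_\theta S,-\partial_IS)$ up to quadratic terms.
Hence $|\gamma_\omega^+|\lesssim\delta^2$ on the overlap with parameter $u+\sigma$.

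Repeat this step with $2^{-i-1}\sigma$ in place of $\sigma$, for $i=1,2,\ldots$.
The successive bounds satisfy $\delta_{i+1}\le(2^{i+1}Q/\sigma)^C\delta_i^2$,
so they decrease superexponentially when $\delta$ is small.
The compositions $\phi_{\chi^1}\circ\phi_{\chi^2}\circ\cdots$ of the successive maps,
formed for each index $\omega$ and for $\infty$, therefore converge.
Their limits have the required properties.
\end{proof}

\subsection{Atlases}

Put $\Omega^u=(U_{x_u\rho}\times\Tset^2_{x_us})\cup\bigcup_{\omega}W_\omega^u$.
Let $H$ be holomorphic on $\Omega^u\subset U_\rho\times\Tset_s^2$, with $|H-h|<1$.

\begin{dfn}\label{dfn:atlas}
An \emph{atlas} for $H$ with parameter $u$ consists of:
\begin{enumerate}
\item[(a)]
pendula $E_\omega$, $\omega\in\cR$, satisfying \eqref{disj}, and functions $z_\omega$ as above;
\item[(b)]
a function $N(I)$, holomorphic on the union of $U_{0.7\rho}$ and the discs $|\zeta_\omega|<17$
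with the discs $|\zeta_\omega|\le3$ removed, and constants $\ell_\omega$, such that
\[
N=\omega I+\ell_\omega+\kappa_\omega G_\omega(\zeta_\omega),\qquad
|G_\omega-\zeta^2|<\eta/4\quad\text{on }A(3,17);
\]
\item[(c)]
canonical maps $\Sigma_\omega$ generated by functions $B_\omega(I)$ of $I$ alone,
with $|B_\omega'|<s/20$ for $\zeta_\omega\in A(4,14)$;
\item[(d)]
injective canonical maps $\Theta_\infty$ on $W_\infty^u\cap\Omega^u$ and $\Theta_\omega$ on $W_\omega^u$,
which move $\theta$ by less than $s/20$ and $I$ by less than $\rho/20$,
and whose first components $J$ and $J_\omega$ satisfy
\[
|(J-p_\omega)-(I-z_\omega)|<\frac{|I-z_\omega|}{100},\qquad
|(J_\omega-p_\omega)-(I-z_\omega)|<\frac{r_\omega}5.
\]
\end{enumerate}
Put $N_\omega=\omega I+\ell_\omega+\kappa_\omega E_\omega[G_\omega]$.
The \emph{defect} of the atlas is the least common bound for
\[
|\cP_\omega(G_\omega)-G_\omega|,\qquad|\Theta_\infty^*N-H|,\qquad|\Theta_\omega^*N_\omega-H|
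\]
and for the distances between $\Theta_\omega$ and $T_\omega[G_\omega]\circ\Sigma_\omega\circ\Theta_\infty$
on the overlaps.
The atlas is \emph{exact} if its defect is zero.
\end{dfn}

\begin{prop}\label{prop:glue}
Let $H$ have an atlas with parameter $u$ and small defect $\delta$,
where $Q$ also bounds $|\kappa_\omega|^{\pm1}$ and $|\Theta_\omega|$.
After passing to the parameter $u+\sigma$, we can make the defect zero
by changing $H,N,\ell_\omega,\Theta_\omega,\Theta_\infty$ by terms $\lesssim\delta$.
The change of $\Theta_\infty$, and that of $N'$ outside the discs $|\zeta_\omega|<4$,
have Lipschitz constants $\lesssim\delta$.
\end{prop}

In our applications these changes are too small to violate the inequalities
in Definition~\ref{dfn:atlas}, so the result is an exact atlas.

\begin{proof}
We spend a fixed fraction of $\sigma$ at each use of Cauchy's estimate or Lemma~\ref{lem:split}.
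First apply Lemma~\ref{lem:match},
and replace $N$ by $N+v$ and $\ell_\omega$ by $\ell_\omega+\ell'_\omega$.
The defect remains $\lesssim\delta$.
Since $\Sigma_\omega^*$ fixes functions of $I$, Eq.~\eqref{aa} now gives
\begin{equation}\label{exact}
(T_\omega[G_\omega]\circ\Sigma_\omega)^*N_\omega=N.
\end{equation}

The map $\Theta_\omega$ has Jacobian one and derivatives $\lesssim1$ up to order two.
By the inverse function theorem and \eqref{comp},
\[
\gamma_\omega=\Theta_\omega^{-1}\circ T_\omega[G_\omega]\circ\Sigma_\omega\circ\Theta_\infty
\]
is defined on a smaller overlap, and $|\gamma_\omega|\lesssim\delta$.
Take $\alpha_\omega,\alpha_\infty$ from Lemma~\ref{lem:split}; they are injective by (L).
Put $\tilde\Theta_\omega=\Theta_\omega\circ\alpha_\omega$
and $\tilde\Theta_\infty=\Theta_\infty\circ\alpha_\infty$.
Then $\tilde\Theta_\omega=T_\omega[G_\omega]\circ\Sigma_\omega\circ\tilde\Theta_\infty$.
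By \eqref{exact}, the functions $\tilde\Theta_\omega^*N_\omega$ and $\tilde\Theta_\infty^*N$
agree on the overlaps.
They define one holomorphic function $\tilde H$ on $\Omega^{u+\sigma}$.

On each piece $|\tilde H-\alpha^*H|\lesssim\delta$, where $\alpha$ is the corresponding map.
Also $|\partial_\theta H|\lesssim1$ and $|\partial_IH|\lesssim1+|I|$.
The decay of $|\alpha_\infty|$ compensates for the growth of $\partial_IH$,
so $|\alpha^*H-H|\lesssim\delta$, even when $U_\rho=\Cset$.
The Lipschitz bounds follow from (L).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first construct an atlas for \eqref{ham} with exponentially small defect and make it exact.
We then add infinitely many resonances and study the limit.

On the convex set $U_\rho$ the map $h'(I)-M^3I$ has Lipschitz constant at most $\sqrt{M^6-M^2}$.
By Kirszbraun's theorem it has a real extension to $\Cset$ with the same constant.
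This gives an extension $\nu_1$ of $h'$ and a constant $C_1\ge1$ with the following property:
the sum of $\nu_1$ and any map with sufficiently small Lipschitz constant
is a homeomorphism of $\Cset$ which is $C_1$-Lipschitz together with its inverse.

Put $\beta=1/(200C_1)$.
Let $\lambda>0$ be a small constant;
in Sections~\ref{sec:outer}--\ref{sec:atlas} the constants $C,c$ do not depend on it.
We take $\epsilon_0$ small in terms of $\lambda$,
and choose $K=2^n$ with $\lambda/4<\epsilon K^2\le\lambda$.
For $\omega=l/q$ in lowest terms put $k_\omega=q+|l|$.
If $k_\omega\le K$, put
\[
r_\omega=\frac{\beta}{Kk_\omega^3}.
\]
Two distinct such numbers satisfy
\begin{equation}\label{farey}
|\omega-\omega'|\ge\frac1{qq'}\ge\frac{\max(r_\omega,r_{\omega'})}\beta.
\end{equation}

\subsection{Normal form away from the resonances}\label{sec:outer}

For $1\le j\le n$ let $L_j=2^j$ and $\sigma_j=s/(100j^2)$.
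Let $L_0=0$, $L_{n+1}=K$ and $\sigma_{n+1}=s/100$.
Put $d_j=\beta2^{-4j}/(100K)$.
We say that $\omega$ \emph{enters at step} $j$ if $L_{j-1}<k_\omega\le L_j$.
In that case $r_\omega\ge100d_j$.
We use the Fourier norm $\|\cdot\|$ and the notation $D^{-d}$ of Appendix~\ref{app}.

Before step $j$ the Hamiltonian has the form $h_j(I)+f_j$ on $D_j\times\Tset^2_{s_j}$,
with $\|f_j\|\le\delta_j$, and $h_j'$ has a bi-Lipschitz extension $\nu_j$ as above.
We start from $h_1=h$, $f_1=\epsilon f$, $D_1=U_\rho$, $s_1=0.99s$ and $\delta_1=C\epsilon$.
We define $\delta_{j+1}=2^{-\lfloor\sigma_jL_j/16\rfloor}\delta_j$.
Then
\begin{equation}\label{delta}
\delta_j\le C\epsilon2^{-30j}\le C\lambda2^{-22j}d_j^2\quad(j\le n+1),\qquad
\delta_{n+2}\le e^{-cK}.
\end{equation}

For each $\omega$ entering at step $j$, put $p_\omega=\nu_j^{-1}(\omega)\in\Rset$.
Remove the discs $|I-p_\omega|\le r_\omega/2$ from $D_j$, and call the result $D_j'$.
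Suppose inductively that
\begin{equation}\label{nu}
|\nu_{i+1}-\nu_i|\le C\lambda2^{-20i}d_i\quad\text{on }\Cset
\end{equation}
for $i<j$.
Then $|h_j'-\omega|\ge r_\omega/(4C_1)$ on $D_j'$ whenever $k_\omega\le L_j$.
Hence $|m_1h_j'+m_2|\ge d_j/C_1$ there for $0<|m|\le L_j$.
By \eqref{delta}, Lemma~\ref{lem:av} applies with $\Lambda=\{0\}$ and $(L,d,\sigma)=(L_j,d_j,\sigma_j)$.
It gives a canonical map $\Phi_j$ with
\[
\Phi_j^*(h_j+f_j)=h_{j+1}+f_{j+1},\qquad h_{j+1}=h_j+g_j(I),\qquad\|f_{j+1}\|\le\delta_{j+1}.
\]
On $(D_j')^{-2d_j}\times\Tset^2_{s_j-\sigma_j}$ we have
\begin{equation}\label{step}
|S|+|I'-I|+d_j|\theta'-\theta|+|g_j'|\le C\lambda2^{-20j}d_j.
\end{equation}

Put $D_{j+1}=(D_j')^{-3d_j}$ and $s_{j+1}=s_j-2\sigma_j$.
Extend $g_j'$ and the components of $\Phi_j-\id$ from these smaller sets by (L).
The extension of $g_j'$ has Lipschitz constant $C\lambda2^{-20j}$.
Adding it to $\nu_j$ defines $\nu_{j+1}$ and completes the induction.
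In the coordinates $(KI,\theta,t)$,
the extension of $\Phi_j-\id$ has bound and Lipschitz constant $C\lambda2^{-16j}$.

Let $\Psi_j=\Phi_1\circ\cdots\circ\Phi_{j-1}$, $\Psi=\Psi_{n+2}$ and $N=h_{n+2}$.
The $\Psi_j$ are homeomorphisms of $\Cset\times(\Cset/2\pi\Zset)^2$
which are canonical on $D_j\times\Tset^2_{s_j}$.
In the coordinates $(KI,\theta,t)$,
the maps $\Psi_j^{\pm1}-\id$ have bounds and Lipschitz constants $O(\lambda)$.
We have $s_j>0.92s$.
The set $D_j$ contains $U_{0.8\rho}$ minus the discs $|I-p_\omega|\le r_\omega$
of those $\omega$ which entered before step $j$.
Finally,
\begin{equation}\label{outer}
\Psi^*H=N+O(e^{-cK})\quad\text{on }D_{n+2}\times\Tset^2_{0.9s}.
\end{equation}

\subsection{Normal forms at the resonances}\label{sec:inner}

By \eqref{nu} we have $|\nu_{n+2}(p_\omega)-\omega|\le r_\omega$.
With \eqref{farey} this gives
\begin{equation}\label{sep}
|p_\omega-p_{\omega'}|\ge100\max(r_\omega,r_{\omega'}).
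\end{equation}
Let $\cR$ be the set of $\omega$ with $k_\omega\le K$ and $p_\omega\in U_{0.75\rho}$.

Fix $\omega=l/q\in\cR$, entering at step $j$, and write $r=r_\omega$.
The disc $|\zeta_\omega|<40$ lies in $D_j$, and $|h_j'-\omega|\le40C_1r\le1/(5qK)$ on it.
So $|m_1h_j'+m_2|\ge1/(2q)$ there for $|m|\le K$ and $m\notin\Lambda:=\Zset(q,-l)$.
Since $d_j\le r$ and $qKd_j\le1$, Eq.~\eqref{delta} allows us
to apply Lemma~\ref{lem:av} with $(L,d,\sigma)=(K,10r,s/100)$.
We get a canonical map $\Xi_\omega$ on $\{|\zeta_\omega|<30\}\times\Tset^2_{0.9s}$ with
\begin{equation}\label{inner}
(\Psi_j\circ\Xi_\omega)^*H=\omega I+\ell_\omega+\kappa_\omega E_\omega+O(e^{-cK}).
\end{equation}
Here
\[
\ell_\omega=h_j(p_\omega)-\omega p_\omega,\qquad
\kappa_\omega=\tfrac12h_j''(p_\omega)r^2,\qquad
\kappa_\omega E^0_\omega=h_j-\omega I-\ell_\omega,
\]
and $\kappa_\omega E^1_\omega$ is the resonant term $g$ of the lemma.
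On the disc, $h_j''$ varies by $O(\lambda+r)$, so $E_\omega^0=\zeta^2+O(\lambda+r)$.
We may take $\eta_\omega=2\delta_j/\kappa_\omega\le C\lambda2^{-22j}$,
and only $O(4^j)$ numbers enter at step $j$.
Thus the $E_\omega$ are pendula satisfying \eqref{disj}.

We compare \eqref{outer} and \eqref{inner}.
The maps $\Xi_\omega$, $T_\omega[G_\omega^*]$ and $\Phi_j\circ\cdots\circ\Phi_{n+1}$ all satisfy
\[
|S|+|I'-I|+r|\theta'-\theta|\le C\lambda r.
\]
So the same bound holds on $A(2,18)\times\Tset^2_{0.8s}$ for
\[
\Gamma_\omega=T_\omega[G^*_\omega]^{-1}\circ\Xi_\omega^{-1}\circ\Phi_j\circ\cdots\circ\Phi_{n+1}.
\]
Let $S$ be the generating function of $\Gamma_\omega$, and let $B_\omega(I)$ be its mean.
Put $N^*=\omega I+\ell_\omega+\kappa_\omega G_\omega^*$.

\begin{lem}\label{lem:compare}
On $A(3,17)\times\Tset^2_{0.72s}$ we have
$N=N^*+O(e^{-cK})$ and $S=B_\omega+O(e^{-cK})$.
\end{lem}

\begin{proof}
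By \eqref{aa}, \eqref{outer} and \eqref{inner},
\begin{equation}\label{HJ}
N^*(I+\partial_\theta S)+\partial_tS=N(I)+O(e^{-cK})
\end{equation}
on $A(3,17)\times\Tset^2_{0.75s}$.
Fix $I$, put $\nu=(N^*)'(I)$, and use the Fourier norm of width $0.72s$,
which is a Banach algebra norm.
Let $x=\|\partial_\theta S\|$, so that $x\le C\lambda r$.
Expanding $N^*$ in its Taylor series at $I$, we obtain
\[
\|\nu\partial_\theta S+\partial_tS-(N-N^*)\|\le Cx^2+Ce^{-cK}.
\]
We have $cr\le|\nu-\omega|\le40C_1r$.
For $0<|m|\le K$ it follows that $|m_1|/|m_1\nu+m_2|\le C/r$.
Indeed, this ratio equals $1/|\nu-\omega|$ for $m\in\Lambda$, and is at most $2qK$ otherwise.
The modes $|m|>K$ contribute $O(e^{-cK})$ to $x$, because $S$ is bounded on a wider strip.
Hence
\[
x\le\frac Cr\bigl(x^2+e^{-cK}\bigr)\le C\lambda x+\frac Cre^{-cK}.
\]
As $1/r\le K^4/\beta$, we get $x=O(e^{-cK})$ with a smaller $c$.
Now \eqref{HJ} reads $\partial_tS=N-N^*+O(e^{-cK})$.
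Taking the mean gives the first claim.
Then both angular derivatives of $S$ are $O(e^{-cK})$, which gives the second.
\end{proof}

\subsection{An exact atlas}\label{sec:atlas}

Let $J$ be the first component of $\Psi^{-1}$.
For fixed angles, $J-I$ is $O(\lambda)$-Lipschitz in $I$.
So the equation $J(z_\omega,\theta,t)=p_\omega$ defines a Lipschitz function $z_\omega(\theta,t)$, and
\begin{equation}\label{Jz}
|(J-p_\omega)-(I-z_\omega)|\le C\lambda|I-z_\omega|.
\end{equation}
By \eqref{sep}, the discs $|I-z_\omega|<12r_\omega$ are pairwise disjoint.

Put $\Theta_\infty=\Psi^{-1}$ and $\Theta_\omega=\Xi_\omega^{-1}\circ\Psi_j^{-1}$,
where $\omega$ enters at step $j$.
By \eqref{Jz}, $\Theta_\infty$ maps $W_\infty^0\cap\Omega^0$ into $D_{n+2}\times\Tset^2_{0.9s}$,
so it is canonical there.
The first component of $\Psi_j^{-1}$ is $J+O(\lambda r_\omega)$ everywhere,
since the extended maps $\Phi_i$ obey the displacement bounds in \eqref{step}.
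So $\Theta_\omega$ is canonical on $W_\omega^0$, and condition (d) holds.

Let $\Sigma_\omega$ be generated by $B_\omega$, and define $G_\omega$ by (b).
On the overlap,
$\Theta_\omega=T_\omega[G_\omega^*]\circ\Gamma_\omega\circ\Theta_\infty$.
By Lemma~\ref{lem:compare}, $G_\omega$ and $\Sigma_\omega$
are within $O(e^{-cK})$ of $G^*_\omega$ and $\Gamma_\omega$.
Together with \eqref{outer} and \eqref{inner},
this shows that we have an atlas with parameter $0$ and defect $O(e^{-cK})$.

We can take $Q$ to be a fixed power of $K$.
Proposition~\ref{prop:glue} with $\sigma=1/2$ now gives a Hamiltonian
within $O(e^{-cK})$ of $H$ which has an exact atlas with parameter $1/2$.
We fix $\lambda$, and note that $K>\frac12\sqrt{\lambda/\epsilon}$.

\subsection{Further resonances}\label{sec:add}

Put $C_0=4/\sqrt\lambda$.
Every point of $\cC$ is irrational,
and is at distance at least $2r_\omega/\beta$ from each $\omega\in\cR$.
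Choose a set $\cQ$ of nonzero rational numbers whose set of accumulation points is $\cC$,
taking $\cQ=\emptyset$ if $\cC=\emptyset$.
We choose it within distance $\rho/(10C_1)$ of $\cC$,
and so close to $\cC$ that our exact atlas satisfies (B2) below.
It also satisfies (B1).
\begin{itemize}
\item[(B1)]
In the coordinates $(KI,\theta,t)$,
the map $\Theta_\infty-\id$ has bound and Lipschitz constant $O(\lambda)$.
Outside the discs $|\zeta_\omega|<4$,
the function $N'-h'$ has bound $O(\lambda/K)$ and Lipschitz constant $O(\lambda)$.
\item[(B2)]
For $\omega\in\cR$ we have $|\kappa_\omega|\le C_1r_\omega^2/2$,
and $\omega$ is at distance at least $r_\omega/\beta$ from $(\cQ\cup\cC)\setminus\cR$.
\end{itemize}

For any exact atlas satisfying (B1) and (B2),
extend $\Theta_\infty$ and $N'$ with bounds of the same orders.
We get bi-Lipschitz homeomorphisms, and call the second one $\hat\nu$.
By (b), $|N'-\omega|\le6C_1r_\omega$ on $|\zeta_\omega|=5$.
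By (d), $|J-p_\omega|<7.1r_\omega$ on $|I-z_\omega|=7r_\omega$.
The Lipschitz bounds then give
\begin{equation}\label{ext}
|\hat\nu(p_\omega)-\omega|\le11C_1r_\omega,\qquad
|J-p_\omega|<8r_\omega\ \text{ if }\ |I-z_\omega|\le7r_\omega.
\end{equation}

We add the elements $\omega=l/q$ of $\cQ$ to $\cR$ one at a time.
Put $p_\omega=\hat\nu^{-1}(\omega)$, which lies in $U_{\rho/5}$.
By (B2) and \eqref{ext}, $|p_\omega-p_{\omega'}|>100r_{\omega'}$ for all $\omega'\in\cR$.
Define $z_\omega$ by $J(z_\omega,\theta,t)=p_\omega$; then \eqref{Jz} holds for $\omega$.
Put $\ell_\omega=N(p_\omega)-\omega p_\omega$ and $\kappa_\omega=\frac12N''(p_\omega)r_\omega^2$, and let
\begin{equation}\label{new}
\kappa_\omega E_\omega=N(I)-\omega I-\ell_\omega+\mu_\omega\cos(q\theta-lt).
\end{equation}
Here we take $r_\omega$ less than half of every earlier radius.
We also take it so small that $|E^0_\omega-\zeta^2|<\eta^2$ and that (B2) holds for $\omega$.
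By (d) the new discs are disjoint from the old ones.
Let $\Sigma_\omega=\id$, and let $\Theta_\omega$ be the restriction of $\Theta_\infty$ to $W_\omega^u$.

For $\mu_\omega=0$ the enlarged atlas is exact.
For small $\mu_\omega\ne0$ it has defect $O(\mu_\omega)$,
with a constant depending on the choices already made.
At the $i$th addition we apply Proposition~\ref{prop:glue} with $\sigma=2^{-i-2}$.
By taking the real number $\mu_\omega\ne0$ small, we make all changes as small as we please.
We make them summable, and small enough for \eqref{disj}, (B1)
and the inequalities of Definition~\ref{dfn:atlas} to persist at all stages and in the limit.

The Hamiltonians converge uniformly on $\Omega^1\supset U_{\rho/2}\times\Tset^2_{s/2}$.
If the sum of their changes is at most $e^{-K}$,
the limit $\tilde H$ satisfies Theorem~\ref{thm:main}(i).

\subsection{Regularity}\label{sec:reg}

Now $\cR$ denotes the final set of resonances, and the other symbols denote the limits.
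In the first setting we consider only real values of $J$ within $\rho/3$ of $\cI$.

On $W_\omega^1$ we have $\tilde H=\Theta_\omega^*N_\omega$.
The map $\Theta_\omega$ is injective, being a limit of injective holomorphic maps of Jacobian one.
The function $F_\omega=E_\omega[G_\omega]\circ\Theta_\omega$ is an analytic first integral.
Let $Z_\omega$ be the set of real points of $W^1_\omega$ where $F_\omega<81$.
By (d), it contains the real points with $|I-z_\omega|<8.5r_\omega$,
and lies in $|I-z_\omega|<9.5r_\omega$.
So it is invariant.

In $Z_\omega$ the flow reduces to that of an autonomous analytic Hamiltonian
with one degree of freedom and compact level sets.
These level sets are finite graphs.
So each reduced orbit is an equilibrium, is closed, or tends to an equilibrium at each end.
This gives (R1) in $Z_\omega$.

Next let $J_0$ be real, with $|J_0-p_\omega|\ge8r_\omega$ for all $\omega$.
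By \eqref{ext}, at every stage the map $\Theta_\infty^{-1}(J_0,\cdot,\cdot)$
is holomorphic on $\Tset^2_{s/4}$.
It parametrizes an invariant torus with linear flow of frequencies $(N'(J_0),1)$.
By (B1) these maps converge uniformly to an embedding.
So $\tilde H$ has an analytic invariant torus $\T(J_0)=\{J=J_0\}$
with linear flow of frequencies $(\hat\nu(J_0),1)$.
By (d), every real point outside the sets $Z_\omega$ lies on such a torus.
We let $\M$ be the whole phase space in the second setting.
In the first, we let it be the region between two such tori
at distance about $\rho/4$ on either side of $\cI\times\Tset^2$.
Then (R1) holds on $\M$.

On the overlaps $F_\omega=G_\omega((J-p_\omega)/r_\omega)$.
So the closure of $Z_\omega$ corresponds to a closed interval of values of $J$,
with endpoints close to $p_\omega\pm9r_\omega$.
By \eqref{ext}, these intervals accumulate exactly on $\hat\nu^{-1}(\cC)$.
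By (B2), this set is at distance at least $100r_\omega$ from each $p_\omega$.
Over the open complement of the intervals and of $\hat\nu^{-1}(\cC)$,
the function $J$ is an analytic first integral with $dJ\ne0$.

Divide this open complement, up to countably many points,
into disjoint open intervals which are relatively compact in it.
For each of them take a smooth bump function of $J$
which has one critical point inside the interval and vanishes outside.
For each $Z_\omega$ take $\psi(F_\omega)$, extended by zero,
where $\psi$ is smooth, vanishes on $[81,\infty)$ and has $\psi'<0$ on $(-\infty,81)$.
We obtain countably many smooth first integrals with compact supports,
which are nonzero on disjoint open sets.
Their sum $F$, with nonzero coefficients decreasing fast enough, is a $C^\infty$ first integral.

The critical set of $F$ lies in the union of a null set
and the tori $\T(\hat\nu^{-1}(\nu))$, $\nu\in\cC$.
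The union of these tori is the image of $\cC\times\Tset^2$ under a bi-Lipschitz homeomorphism.
It is nowhere dense, and it is null if $\cC$ is.
This proves Theorem~\ref{thm:main}(ii).

By (B1), that homeomorphism changes measures by a bounded factor,
and $J-I$ and $\hat\nu-h'$ are $O(\sqrt\epsilon)$.
Since $\sum(q+|l|)^{-3}<\infty$, the set $h'(\cI)\setminus\cD_\epsilon$ has measure $O(\sqrt\epsilon)$.
This proves the last statement of Theorem~\ref{thm:main}(iii).

\subsection{First integrals and commutative vector fields}\label{sec:non}

Let $\nu\in\cC$ and $\T=\T(\hat\nu^{-1}(\nu))$.
For $\omega\in\cQ$, the pendulum \eqref{new} has a nondegenerate saddle at $\zeta=0$.
By \eqref{EG}, $E_\omega[G_\omega]$ has one with $|\zeta|<1$.
By (d) and a degree argument, $\Theta_\omega(Z_\omega)$ contains all real points with $|\zeta|<1$.
So $Z_\omega$ contains a hyperbolic periodic orbit.
Letting $\omega\to\nu$, we find such orbits, disjoint from $\T$, in every neighborhood of $\T$.

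Let $(\bar I(\phi,t),\bar\theta(\phi,t),t)$ be the parametrization of $\T$ which linearizes the flow.
Introduce coordinates $(y,\phi,t)$ by $\theta=\bar\theta$ and $I=\bar I+y/\partial_\phi\bar\theta$.
They preserve volume, and $X$ has divergence zero.
Hence
\[
X=X_0+\bigl(y\,\xi(\phi,t)+O(y^2)\bigr)\partial_\phi+O(y^2)\,\partial_y,\qquad
X_0=\nu\partial_\phi+\partial_t,
\]
for some function $\xi$.
Since $\nu$ is irrational, $X_0$ annihilates only the constant functions on $\Tset^2$.

Suppose that $F$ is a nonconstant analytic first integral on a connected neighborhood of $\T$.
It is constant on $\T$.
After subtracting this constant we can write $F=y^mF_m(\phi,t)+O(y^{m+1})$,
with $m\ge1$ and $F_m\not\equiv0$.
From $XF=0$ we get $X_0F_m=0$, so $F_m$ is a nonzero constant.
Hence $dF\neq0$ for small $y\ne0$.
But $dF$ vanishes on every hyperbolic periodic orbit,
since it annihilates $X$ and is invariant under the monodromy.
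This is a contradiction.

Now let $Z$ be an analytic vector field commuting with $X$.
Then $dt(Z)$ is a first integral, so it is constant.
Subtracting a constant multiple of $X$, we may assume $dt(Z)=0$.
Then $Z$ vanishes on every hyperbolic periodic orbit, again by invariance under the monodromy.
Suppose that $Z\not\equiv0$, and write
\[
Z=y^m(Z_1\partial_y+Z_2\partial_\phi)+O(y^{m+1}),
\]
where $m\ge0$ and $Z_1,Z_2$ are functions on $\Tset^2$, not both zero.
The terms of order $y^m$ in $[X,Z]=0$ give $X_0Z_1=0$ and $X_0Z_2=\xi Z_1$.
So either $Z_1$ is a nonzero constant, or $Z_1=0$ and $Z_2$ is a nonzero constant.
In both cases $Z\ne0$ for small $y\ne0$, which is again a contradiction.
The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Consequences for the Melnikov Methods}\label{sec:mel}

Consider a family $H_\epsilon=h(I)+\epsilon f(I,\theta,t;\epsilon)$ which is analytic in $\epsilon$.
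Let $h'(I_\omega)=\omega=l/q\ne0$.
For the first integral $I$ and the unperturbed periodic orbit $(I_\omega,\theta_0+\omega t,t)$,
the obstruction of \cite[Theorems~2.1 and 2.2]{MY21} is
\[
\mathscr{I}_\omega(\theta_0)=-\int_0^{2\pi q}\partial_\theta f(I_\omega,\theta_0+\omega t,t;0)\,dt.
\]
Up to the parametrization of the orbits,
$\omega\mathscr{I}_\omega$ is the subharmonic Melnikov function.

\begin{thm}\label{thm:family}
Assume (A1), and let $\cC\subset h'(\cI)$ be a nonempty closed set of irrational numbers.
There are a set $\cQ$ of rational numbers accumulating exactly on $\cC$
and a bounded real holomorphic function $f$ on $U_{\rho/2}\times\Tset^2_{s/2}\times\{|\epsilon|<1\}$
such that:
\begin{enumerate}
\item[(i)]
For each $l/q\in\cQ$, the function $\mathscr{I}_{l/q}$ is a nonzero multiple of $\sin q\theta_0$.
\item[(ii)]
For every real $\epsilon$ with $0<|\epsilon|<1$,
the system of $H_\epsilon$ is regular on an invariant open set containing $\cI\times\Tset^2$.
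For each $\nu\in\cC$, it is analytically nonintegrable
near an invariant torus of frequencies $(\nu,1)$.
\end{enumerate}
In the second setting $f$ is independent of $I$.
\end{thm}

\begin{proof}
The Hamiltonian $h$ has the exact atlas with $\cR=\emptyset$, $N=h$ and $\Theta_\infty=\id$.
It satisfies (B1) and (B2) with $K=1$.
Starting from it, we run the construction of Section~\ref{sec:add} for complex $|\epsilon|<1$,
with $\epsilon\mu_\omega$ in place of $\mu_\omega$ in \eqref{new} and with a small first radius.

All bounds at a given stage are uniform in $\epsilon$,
so $r_\omega$ and $\mu_\omega$ can be chosen independently of $\epsilon$.
The center $p_\omega$ is the unique solution of $N'(p)=\omega$ outside the earlier discs.
It is therefore holomorphic in $\epsilon$, and so are $\kappa_\omega$, $\ell_\omega$ and $E_\omega$.
In the same way $z_\omega$ is holomorphic in $\epsilon$ over the strip in use.
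The iterations in Lemmas~\ref{lem:match} and \ref{lem:split} converge uniformly
and preserve holomorphic dependence on $\epsilon$.
So the limit $H_\epsilon$ is holomorphic, and $H_\epsilon-h$ is bounded.
At $\epsilon=0$ every defect vanishes, so $H_0=h$ and all the maps $\Theta$ are the identity.
Thus $f=(H_\epsilon-h)/\epsilon$ is bounded and holomorphic.
For real $\epsilon\ne0$, Sections~\ref{sec:reg} and \ref{sec:non} apply and give (ii).

To prove (i), differentiate $H_\epsilon=\Theta_\omega^*N_\omega$ at $\epsilon=0$.
In \eqref{EG} we have $a_+=O(\epsilon)$ and $b_+=1+O(\epsilon)$,
and $E_\omega$ is independent of the angles at $\epsilon=0$.
Hence, near $I=I_\omega$,
\[
f(I,\theta,t;0)=\mu_\omega\cos(q\theta-lt)+g(I)+\bigl(h'(I)\partial_\theta+\partial_t\bigr)S_1
\]
for some functions $g$ and $S_1$.
The last two terms do not contribute to the integral.
So $\mathscr{I}_\omega=2\pi q^2\mu_\omega\sin q\theta_0$.
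\end{proof}

The set of $I_\omega$, $\omega\in\cQ$, is a key set.
Theorem~\ref{thm:family} therefore shows that the criterion of Poincar\'e,
in the form given to it in \cite{K96,MY23},
cannot be strengthened to exclude smooth first integrals or to produce chaos.

\begin{rmk}\
\begin{enumerate}
\item[(i)]
There is no conflict with \cite{MY21}.
That paper excludes first integrals of the form $h+O(\epsilon)$ near a resonance,
and ours are not of that form.
Nor is the homoclinic Melnikov method affected,
since (A1) allows no separatrix in the unperturbed system.
\item[(ii)]
The set $\cQ$ may accumulate on a set of nearly full measure, but it is not dense.
We do not know whether an analytic family can be free of chaos
when $\mathscr{I}_\omega\not\equiv0$ for every rational $\omega$.
\item[(iii)]
The mechanism can be seen explicitly at first order.
Let $I=P(\theta)>0$ be an orbit of period $2\pi$ of $\frac12I^2+V_0(\theta)$,
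and put $g=P^{-1}\sin\bigl(\int_0^\theta d\theta/P-t\bigr)$.
Since $V_0'=-PP'$ and $\partial_tg+\partial_\theta(Pg)=0$, we have
\[
(\partial_t+I\partial_\theta-V_0'\partial_I)\frac{g}{I-P}=\partial_\theta g.
\]
So the perturbing potential $\partial_\theta g$ is a total derivative off the torus $I=P$.
Its Melnikov function on that torus is not identically zero,
while all its other subharmonic and homoclinic Melnikov functions vanish.
\end{enumerate}
\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{Forced Duffing oscillator}

Consider the undamped oscillator
\[
\ddot x+x+x^3=\epsilon\cos\omega_0t,\qquad\omega_0>0,
\]
which is among the examples of \cite{MY21,MY23}.
The unperturbed orbit of amplitude $a$ has period
\[
4\int_0^{\pi/2}\Bigl(1+\tfrac12a^2(1+\sin^2\phi)\Bigr)^{-1/2}d\phi,
\]
whose derivative in $a$ is negative.
So, after rescaling $t$ and $\epsilon$,
(A1) and (A2) hold on any compact annulus of periodic orbits around the origin.
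It is shown in \cite{MY21} that the energy does not persist near the orbits
whose period is an odd multiple of $2\pi/\omega_0$.
The annulus may contain several such orbits.
By Theorem~\ref{thm:main}, an analytic change of the Hamiltonian by $O(e^{-c/\sqrt\epsilon})$
nevertheless makes the motion regular throughout the annulus.

\subsection{Parametrically forced pendulum}\label{sec:pend}

Next consider
\begin{equation}\label{pend}
\ddot\theta=\epsilon(1+b\cos t)\sin\theta,
\end{equation}
where $b\ne0$ is small and fixed.
The force is a sum of three traveling waves, of speeds $0$ and $\pm1$.
By Corollary~\ref{cor:pot}, an additional analytic force of size $O(e^{-c/\sqrt\epsilon})$,
depending only on $(\theta,t)$, removes all chaos from the whole phase space.

This example also shows that the estimate is sharp.
Treschev \cite{T97} proved that the separatrices of the orbit $\theta=0$ cross,
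and that the area of the lobes between them is asymptotic
to a nonzero constant times a power of $\epsilon$ times $e^{-\pi/(2\sqrt\epsilon)}$.
In the slow time $\sqrt\epsilon\,t$ and with the momentum $I/\sqrt\epsilon$,
this orbit is hyperbolic uniformly in $\epsilon$,
and the derivatives of the vector field in the phase variables are uniformly bounded.
A change of the potential of size $\delta$ on a fixed complex strip
therefore moves bounded pieces of the separatrices by $O(\delta/\epsilon)$.
If $\delta\le e^{-2/\sqrt\epsilon}$, this is much less than the thickness of the lobes,
so the separatrices still cross topologically.
Such a crossing implies positive topological entropy \cite{BW95}.
Hence Corollary~\ref{cor:pot} fails for \eqref{pend} if $c\ge2$.

\appendix

\section{An averaging lemma for Section~\ref{sec:proof}}\label{app}

We prove a version of the normal form lemma of \cite{N84,P93}
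for complex domains and with a small loss of width.
For $f=\sum_{m\in\Zset^2}f_m(I)e^{i(m_1\theta+m_2t)}$ and an open set $D\subset\Cset$, put
\[
\|f\|_{D,s}=\sum_m\sup_D|f_m|\,e^{s|m|},\qquad|m|=|m_1|+|m_2|.
\]
Let $D^{-d}$ be the set of points at distance more than $d$ from $\Cset\setminus D$.
The constants in this appendix are absolute.

\begin{lem}\label{lem:av}
Let $\Lambda$ be a subgroup of $\Zset^2$, and let $0<\sigma<s$.
Let $h$ be holomorphic on $D$,
with $|m_1h'+m_2|\ge\alpha$ for all $m\notin\Lambda$ with $|m|\le L$.
Suppose that $\|f\|_{D,s}\le\delta\le c_0\alpha d/L$, where $c_0$ is sufficiently small.
Then there is a canonical map $\Phi:D^{-d}\times\Tset^2_{s-\sigma}\to D\times\Tset^2_s$ such that
\[
\Phi^*(h+f)=h+g+f_*,
\]
where $g$ contains only modes in $\Lambda$.
On the smaller domain,
\[
\|g\|\le2\delta,\qquad\|f_*\|\le2^{-\lfloor\sigma L/16\rfloor}\delta,\qquad
|S|+\sigma|I'-I|+d|\theta'-\theta|\le C\delta/\alpha.
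\]
Real data give real results.
\end{lem}

\begin{proof}
Let $n=\lfloor\sigma L/16\rfloor$.
If $n=0$, take $\Phi=\id$.
Otherwise $\vartheta:=n\delta/(\alpha d\sigma)\le c_0$.
We make steps $i=0,\ldots,n-1$.
Step $i$ shrinks $D$ by $\lambda_id$ and the strip by $\lambda_i\sigma$, where
\[
\lambda_i=\frac1{2n}+\frac{2^{-i/2}}8,\qquad\sum_{i<n}\lambda_i<1.
\]

Before step $i$ the Hamiltonian is $h+\sum_{j<i}g_j+f_i$, with $\|f_i\|\le2^{-i}\delta$.
Each $g_j$ has norm at most $2^{-j}\delta$ on the domain in use before step $j$.
Write $f_i=g_i+f'+f''$.
Here $g_i$ contains the modes in $\Lambda$, $f'$ the other modes with $|m|\le L$, and $f''$ the rest.
Solve $h'\partial_\theta\chi+\partial_t\chi=-f'$, so that $\|\chi\|\le2^{-i}\delta/\alpha$.
Put $\mathscr{L}=\partial_\theta\chi\,\partial_I-\partial_I\chi\,\partial_\theta$.
Then $\phi_\chi$ transforms the Hamiltonian into $h+\sum_{j\le i}g_j+f_{i+1}$, with
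\[
f_{i+1}=f''+\int_0^1\Bigl(\mathscr{L}\Bigl(\sum_{j<i}g_j+f_i-(1-u)f'\Bigr)\Bigr)\circ\phi_{u\chi}\,du.
\]

On the new domain $\|f''\|\le e^{-\lambda_i\sigma L}\|f_i\|\le e^{-8}2^{-i}\delta$.
After half of the shrinking, $\chi$ has relative margin $\lambda_i/2$,
and $g_j$ has relative margin at least $\lambda_j$.
By Cauchy's estimate, the function $\mathscr{L}(\cdots)$ above has norm at most
\[
\sum_{j\le i}\frac{C2^{-j}\delta\,\|\chi\|}{\lambda_j\lambda_i\,d\sigma}
\le\frac{Cn\delta}{d\sigma}\|\chi\|\le C\vartheta2^{-i}\delta.
\]
With the other half of the shrinking,
$\mathscr{L}^k/k!$ has operator norm at most $(C\|\chi\|/(\lambda_i^2d\sigma))^k\le(C\vartheta)^k$.
So the Lie series converges, and composition with $\phi_{u\chi}$ at most doubles the norm.
For small $c_0$ we get $\|f_{i+1}\|\le2^{-i-1}\delta$.

The map $\phi_\chi$ moves $I$ by at most $C\|\chi\|/(\lambda_i\sigma)$
and $\theta$ by at most $C\|\chi\|/(\lambda_id)$.
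These are less than half of the respective margins, so the maps can be composed.
Summing over $i$ and using \eqref{comp} gives the bounds for the composition $\Phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A63}
V.~I. Arnold,
Proof of a theorem of A.~N. Kolmogorov on the invariance of quasi-periodic motions
under small perturbations of the Hamiltonian,
\textit{Russian Math. Surveys}, \textbf{18} (1963), no.~5, 9--36.

\bibitem{BFLS26}
I. Baldom\'a, A. Florio, M. Leguil and T. M.-Seara,
Chaoticity of generic analytic convex billiards, arXiv:2605.19897.

\bibitem{Be24}
P. Berger, Analytic pseudo-rotations, \textit{Ann. of Math.}, \textbf{199} (2024).

\bibitem{BP95}
M. Bialy and L. Polterovich, Hopf-type rigidity for Newton equations,
\textit{Math. Res. Lett.}, \textbf{2} (1995), 695--700.

\bibitem{B98}
O.~I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems,
\textit{Comm. Math. Phys.}, \textbf{196} (1998), 19--51.

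\bibitem{BT00}
A.~V. Bolsinov and I.~A. Taimanov, Integrable geodesic flows with positive topological entropy,
\textit{Invent. Math.}, \textbf{140} (2000), 639--650.

\bibitem{BW95}
K. Burns and H. Weiss, A geometric criterion for positive topological entropy,
\textit{Comm. Math. Phys.}, \textbf{172} (1995), 95--118.

\bibitem{CJ26}
X. Chen and X. Jiang, A proof of the analytic entropy conjecture, arXiv:2610.14065.

\bibitem{FF19}
G. Farr\'e and B. Fayad, Instabilities for analytic quasi-periodic invariant tori, arXiv:1912.01575.

\bibitem{F03}
F. Forstneri\v c, Noncritical holomorphic functions on Stein manifolds,
\textit{Acta Math.}, \textbf{191} (2003), 143--189.

\bibitem{GZ05}
G. Gorni and G. Zampieri, Analytic-non-integrability of an integrable analytic Hamiltonian system,
\textit{Differential Geom. Appl.}, \textbf{22} (2005), 287--296.

\bibitem{K89}
V.~V. Kozlov, Polynomial integrals of dynamical systems with one-and-a-half degrees of freedom,
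\textit{Math. Notes}, \textbf{45} (1989), 296--300.

\bibitem{K96}
V.~V. Kozlov, \textit{Symmetries, Topology and Resonances in Hamiltonian Mechanics},
Springer, Berlin, 1996.

\bibitem{Kr22}
R. Krikorian, On the divergence of Birkhoff normal forms,
\textit{Publ. Math. Inst. Hautes \'Etudes Sci.}, \textbf{135} (2022), 1--181.

\bibitem{LLZ26}
F. Liu, X. Liu and X. Zhang,
Analytic Liouville integrable geodesic flow has zero entropy, arXiv:2610.16640.

\bibitem{MS08}
S.~V. Manakov and P.~M. Santini,
On the solutions of the dKP equation: the nonlinear Riemann Hilbert problem,
longtime behaviour, implicit solutions and wave breaking,
\textit{J. Phys. A}, \textbf{41} (2008), 055204.

\bibitem{M73}
J. Moser, \textit{Stable and Random Motions in Dynamical Systems},
Princeton University Press, Princeton, NJ, 1973.

\bibitem{MY21}
S. Motonaga and K. Yagasaki,
Persistence of periodic and homoclinic orbits, first integrals and commutative vector fields
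in dynamical systems, \textit{Nonlinearity}, \textbf{34} (2021); arXiv:2108.08026.

\bibitem{MY23}
S. Motonaga and K. Yagasaki,
Obstructions to integrability of nearly integrable dynamical systems near regular level sets,
\textit{Arch. Ration. Mech. Anal.}, \textbf{247} (2023); arXiv:2109.05727.

\bibitem{N84}
A.~I. Neishtadt, The separation of motions in systems with rapidly rotating phase,
\textit{J. Appl. Math. Mech.}, \textbf{48} (1984), 133--139.

\bibitem{P92}
H. Poincar\'e, \textit{Les M\'ethodes Nouvelles de la M\'ecanique C\'eleste}, Vol.~I,
Gauthier-Villars, Paris, 1892.

\bibitem{P93}
J. P\"oschel, Nekhoroshev estimates for quasi-convex Hamiltonian systems,
\textit{Math. Z.}, \textbf{213} (1993), 187--216.

\bibitem{S89}
Yu.~B. Suris, Integrable mappings of the standard type,
\textit{Funct. Anal. Appl.}, \textbf{23} (1989), 74--76.

\bibitem{TT95}
K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit,
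\textit{Rev. Math. Phys.}, \textbf{7} (1995), 743--808.

\bibitem{T97}
D.~V. Treschev, Splitting of separatrices for a pendulum with rapidly oscillating suspension point,
\textit{Russian J. Math. Phys.}, \textbf{5} (1997), 63--98.

\bibitem{Y22}
K. Yagasaki, Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits,
\textit{J. Nonlinear Sci.}, \textbf{32} (2022); arXiv:2106.04930.

\bibitem{Z73}
E. Zehnder, Homoclinic points near elliptic fixed points,
\textit{Comm. Pure Appl. Math.}, \textbf{26} (1973), 131--182.

\end{thebibliography}

\end{document}
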